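# Convergence to equilibrium for variational phase-field models with an arbitrary convex heat law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Hilhorst, Issard-Roch and Schimperna proved convergence to a single equilibrium for a class of phase-field systems with a uniformly convex thermal potential $j$. We prove convergence, with finite length of the trajectory, for every convex lower semicontinuous $j$ that attains its minimum. We also remove all time regularity of the heat source, and replace its polynomial decay by a Dini condition which we show is sharp. We obtain optimal rates, and we treat no-flux boundary conditions for analytic laws such as that of Penrose and Fife.

## 1. Introduction

On a bounded domain $\Omega\subset\mathbb R^d$, $d\le3$, consider

$$\vartheta_t+\lambda(\chi)_t-\Delta u=f,\qquad u\in\partial j(\vartheta),\qquad \chi_t-\Delta\chi+W'(\chi)=\lambda'(\chi)u,$$

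with $\partial_n\chi=0$. Here $j$ is convex and $W$ is a nonconvex analytic potential. The equilibria may form a continuum, and the question is whether every trajectory converges to just one of them. Let $g$ be the total (bulk and boundary) heat source, and put
$$G(t)=\int_t^\infty\|g(s)\|_*^2\,ds,$$
where $\|\cdot\|_*$ is the dual energy norm defined in Section 2.

### Known results

To my knowledge, the best result for general $j$ is that of Colli, Hilhorst, Issard-Roch and Schimperna [1, Theorem 2.13]. For Dirichlet or Robin conditions on $u$, it gives convergence to a single equilibrium provided that:

- **(a)** $j$ is locally $C^{1,1}$, has a critical point, and satisfies $\inf j''>0$;
- **(b)** $\sup_t\int_t^{t+1}\|g_t\|_*<\infty$, and either $\|g_t\|_*\in L^2(0,\infty)$ or $|j''|\le C(1+|j'|^3)$;
- **(c)** $G(t)=O(t^{-1-\delta})$ for some $\delta>0$.

Well-posedness for arbitrary convex $j$ had been studied by Rossi [2]. The authors of [1] remark that a long-time analysis in that generality "seems very difficult".

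Other results concern particular laws.

- For the Caginalp law $j(r)=r^2/2$, convergence is proved in [3, 4].
- The Penrose–Fife law $j(r)=r/\tau-\log(1+r/\tau)$ violates (a). Feireisl and Schimperna [5] proved convergence for it under Dirichlet conditions.
- Under no-flux conditions, Prüss and Wilke [6] proved convergence for the conserved Penrose–Fife model, assuming uniform upper and lower bounds on the temperature. Schimperna, Segatti and Zelik [7] established such bounds. In three dimensions the upper bound requires $\vartheta_0\in L^p$ with $p>3$.
- For related models, [8] and the recent paper [9] obtain stationary $\omega$-limit points.

Condition (c) is the standard one for asymptotically autonomous gradient systems, going back to Huang–Takáč [10] and Chill–Jendoubi [11]. Rates in that abstract setting were obtained by Ben Hassen [12].

### What is new

1. **Theorem 1** removes (a), except for the existence of a minimum of $j$, without which there is no equilibrium. It removes (b) entirely. It weakens (c) to
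$$\int_1^\infty\sqrt{G(t)/t}\;dt<\infty.\tag{Dini}$$
2. **Theorem 2** gives optimal rates in $H^1\cap L^\infty$, including the endpoint exponent missed in [1].
3. **Theorem 3** gives convergence under no-flux conditions for analytic $j$ with $j''>0$. It needs no uniform convexity and no bound on the temperature, and allows $\vartheta_0\in L^2$.
4. **Theorem 4** shows that (Dini) is the exact threshold among upper bounds on $G$.

Theorem 1 covers the Penrose–Fife law, all porous-medium and fast-diffusion laws $j=|r|^q/q$, the Stefan law $j=\frac12\operatorname{dist}(r,[0,L])^2$, and nonsmooth laws such as $j=|r|$.

It also covers laws with $j(r)=e^{-1/|r|}$ near $0$. For these, $|j'|/j^{1-\zeta}\to0$ for every $\zeta>0$, so no Łojasiewicz inequality holds. Convexity alone is no substitute: even a convex function on $\mathbb R^2$ can fail the Kurdyka–Łojasiewicz inequality [13]. Our main tool, Lemma 3, is a Kurdyka-type inequality valid for the integral functional of *every* convex $j$.

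We borrow three devices. Adding $G$ to the energy comes from [10, 11]. Estimating length on dyadic intervals is as in Feireisl–Simondon [14]. Applying the Łojasiewicz–Simon inequality only at times of small dissipation is in the spirit of the "good times" method of Grasselli and Poiatti; see [15].

## 2. Setting and results

Let $\Omega$ be bounded, connected and $C^{1,1}$, with boundary $\Gamma$. Write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $H=L^2(\Omega)$. Let $A=-\Delta$ with domain $Z=\{v\in H^2(\Omega):\partial_nv=0\}$. We consider three boundary conditions for $u$:

- **(D)** Dirichlet: $\mathcal V=H_0^1(\Omega)$ and $\eta=0$.
- **(R)** Robin: $\mathcal V=H^1(\Omega)$ and $\eta>0$.
- **(N)** No-flux: $\mathcal V=H^1(\Omega)$ and $\eta=0$.

For $v,w\in\mathcal V$ put
$$\langle Bv,w\rangle=\int_\Omega\nabla v\cdot\nabla w+\eta\int_\Gamma vw,\qquad \langle g,w\rangle=\int_\Omega fw+\eta\int_\Gamma u_\Gamma w.$$
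Set $[v]=\langle Bv,v\rangle^{1/2}$ and $\|g\|_*=\sup\{\langle g,v\rangle:[v]\le1\}$. In cases (D) and (R), these are equivalent norms on $\mathcal V$ and $\mathcal V^*$. In case (N), $\|\cdot\|_*$ is equivalent to the $\mathcal V^*$ norm on functionals that vanish on constants.

The following assumptions are in force throughout. The first two are those of [1].

**(A1)** $\lambda\in C^1(\mathbb R)$, and $\lambda'$ is Lipschitz with constant $\Lambda$.

**(A2)** There are open intervals $0\in I_0\Subset I$ and constants $\kappa,\mu>0$ such that $W\in C^{1,1}_{\rm loc}(I)$, $W\ge0$, $W''\ge-\kappa$, and $W'(r)/r\ge\mu$ on $I\setminus I_0$. Moreover, $W$ is real analytic on $I_0$.

As in [1], $W$ is extended lower semicontinuously, with value $+\infty$ outside $\overline I$. We write $\partial W=\partial(W+\kappa r^2/2)-\kappa\,\mathrm{Id}$.

**(A3)** $j:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous, and $j(0)=0$.

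After translations, this is any proper convex lower semicontinuous function attaining its minimum. We set $K=\{j=0\}$.

**(A4)** $\vartheta_0\in H$, $\chi_0\in H^1(\Omega)$, $j(\vartheta_0),W(\chi_0)\in L^1(\Omega)$, and $f\in L^2(0,\infty;H)$. In case (R), $u_\Gamma\in L^2(0,\infty;L^2(\Gamma))$, and $u_\Gamma\in\partial j(\vartheta_\Gamma)$ for some $\vartheta_\Gamma$ with $\int_0^T\!\int_\Gamma\vartheta_\Gamma^2\le C(1+T)$ for all $T$.

The last bound is automatic when $j$ is uniformly convex. **In case (N) only**, we also assume:

**(A5)** $\operatorname{dom}j$ is open, and $j$ is analytic there with $j''>0$. The functions $W$ and $\lambda$ are analytic on $I$, and $|W'|\to\infty$ at each finite endpoint of $I$. Finally, $\int_\Omega f=0$ for a.e. $t$.

A *solution* is a quadruple such that, for every $T$,
$$\vartheta\in H^1(0,T;\mathcal V^*)\cap L^\infty(0,T;H),\qquad u\in L^2(0,T;\mathcal V),$$
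$$\chi\in H^1(0,T;H)\cap L^2(0,T;Z),\qquad \xi\in L^2(0,T;H),$$
which takes the initial values $(\vartheta_0,\chi_0)$ and satisfies, almost everywhere,
$$\begin{aligned}\vartheta_t+\lambda(\chi)_t+Bu&=g,&u&\in\partial j(\vartheta),\\ \chi_t+A\chi+\xi&=\lambda'(\chi)u,\quad&\xi&\in\partial W(\chi).\end{aligned}\tag{1}$$
There is exactly one solution (Lemma 2). Put
$$E(v)=\int_\Omega\Big(\tfrac12|\nabla v|^2+W(v)\Big),\qquad J(\vartheta)=\int_\Omega j(\vartheta),\qquad\mathcal E(t)=E(\chi(t))+J(\vartheta(t)).$$

**Theorem 1 (arbitrary convex $j$).** *In case (D) or (R), assume (Dini). Then*
$$\int_0^\infty\big(\|\chi_t\|_2+[u]+\|\vartheta_t\|_{\mathcal V^*}\big)\,dt<\infty.\tag{2}$$
*There are $\vartheta_\infty\in\mathcal V^*$ and $\chi_\infty\in Z$, with $A\chi_\infty+W'(\chi_\infty)=0$, such that*
$$\chi(t)\to\chi_\infty\ \text{ in }H^1\cap L^\infty,\qquad\vartheta(t)\to\vartheta_\infty\ \text{ in }\mathcal V^*.$$
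*Moreover, $J(\vartheta(t))\to0$ and $\operatorname{dist}(\vartheta(t),K)\to0$ in $L^1$. If $K$ is bounded, then $\vartheta_\infty$ is a function with values in $K$.*

If $j$ is uniformly convex, $J(\vartheta(t))\to0$ gives $\vartheta(t)\to0$ in $H$. Under (a) and (b), the uniform bounds of [1, Theorem 2.6] then give the weak convergence of $(\vartheta,\chi)$ in $\mathcal V\times H^2$ stated in [1].

Call $\zeta\in(0,\frac12]$ a *Łojasiewicz exponent* at $\chi_\infty$ if
$$|E(v)-E(\chi_\infty)|^{1-\zeta}\le C\|Av+W'(v)\|_2$$
for all $v$ near $\chi_\infty$ in $Z$. The exponent used in [1] has this property.

**Theorem 2 (rates).** *In Theorem 1, suppose that $G(t)=O(t^{-1-\delta})$ with $\delta>0$. Suppose also that $j(r)\ge c\operatorname{dist}(r,K)^q$ whenever $\operatorname{dist}(r,K)\le1$, for some $c>0$ and $q\ge2$. Let $\zeta$ be a Łojasiewicz exponent at $\chi_\infty$. Then*
$$\|\chi(t)-\chi_\infty\|_{H^1\cap L^\infty}+\|\vartheta(t)-\vartheta_\infty\|_{\mathcal V^*}=O(t^{-\nu}),\qquad\nu=\min\Big\{\frac{\zeta}{1-2\zeta},\ \frac1{q-2},\ \frac\delta2\Big\},$$
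*where a fraction with zero denominator is $+\infty$.*

In [1], $q=2$ and the rate is proved in $L^2$. When $\delta/2\le\zeta/(1-2\zeta)$, only exponents strictly below $\delta/2$ are obtained there.

**Theorem 3 (no-flux).** *In case (N), assume (Dini). Then (2) holds, $\chi(t)\to\chi_\infty$ in $H^1\cap L^\infty$, and $\vartheta(t)\to\vartheta_\infty$ in $L^1$ and in $\mathcal V^*$. Here $\vartheta_\infty\in\operatorname{dom}j$ is a constant, and*
$$A\chi_\infty+W'(\chi_\infty)=j'(\vartheta_\infty)\lambda'(\chi_\infty),\qquad\int_\Omega\big(\vartheta_\infty+\lambda(\chi_\infty)\big)=\int_\Omega\big(\vartheta_0+\lambda(\chi_0)\big).$$

I do not know whether convergence holds in case (N) for every convex $j$.

**Theorem 4 (sharpness).** *Let $\Omega$ be the unit disc, $j(r)=r^2/2$, $\lambda(r)=r$ and $W(r)=2(r^2-1)^2$, in case (R) or (N). Let $\Theta:[0,\infty)\to(0,\infty)$ be nonincreasing, with $\Theta(t)\to0$ and $\int_1^\infty\sqrt{\Theta(t)/t}\,dt=\infty$. Then there are smooth admissible data with $G\le\Theta$ for which the $\omega$-limit set of $\chi$ is a nontrivial closed curve of equilibria.*

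*Furthermore, none of the three entries in the definition of $\nu$ can be increased in general.*

For example, the bound $G(t)=O(t^{-1}(\log t)^{-s})$ guarantees convergence if and only if $s>2$.

## 3. Well-posedness and energy

We first recall a standard chain rule.

**Lemma 1.** *Let $k$ satisfy (A3). Let $\vartheta\in H^1(0,T;\mathcal V^*)\cap L^\infty(0,T;H)$ and $v\in L^2(0,T;\mathcal V)$, with $v\in\partial k(\vartheta)$ a.e. Then $P(t)=\int_\Omega k(\vartheta(t))$ is absolutely continuous on $[0,T]$, and $P'=\langle\vartheta_t,v\rangle$.*

*Proof.* We have $0\le P\le(v,\vartheta)$ a.e., so $P$ is integrable. For a.e. $s$ and every $t$,
$$P(t)-P(s)\ge\langle\vartheta(t)-\vartheta(s),v(s)\rangle.$$
Take $t=s\pm\tau$, divide by $\tau$ and let $\tau\downarrow0$. This gives $P'=\langle\vartheta_t,v\rangle$ in distributions, so $P$ agrees a.e. with an absolutely continuous function $\tilde P$.

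Since $\vartheta$ is weakly continuous in $H$, lower semicontinuity gives $P\le\tilde P$ everywhere. For the converse, average the displayed inequality over $s$ in a short interval $U$ with endpoint $t$. The average of the right side has modulus at most $\|\vartheta_t\|_{L^2(U;\mathcal V^*)}\|v\|_{L^2(U;\mathcal V)}$, which tends to $0$ with $|U|$. Hence $P(t)\ge\tilde P(t)$. ∎

Apply Lemma 1 to $J$, and the Hilbert space chain rule [16, Lemme 3.3] to the convex functional $E+\frac\kappa2\|\cdot\|_2^2$. For every solution, $\mathcal E$ is then locally absolutely continuous, and
$$\mathcal E'+\|\chi_t\|_2^2+[u]^2=\langle g,u\rangle.\tag{3}$$

We use three further standard facts. First, (A2) gives $E(v)\ge c\|v\|_{H^1}^2-C$. Second, if $v\in Z$, $\xi\in H$ and $\xi\in\partial W(v)$, then $(Av,\xi+\kappa v)\ge0$ by monotonicity. Elliptic regularity therefore gives
$$\|v\|_{H^2}+\|\xi\|_2\le C\big(\|Av+\xi\|_2+\|v\|_2\big).\tag{4}$$
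Third, if $c$ is a median of $v\in H^1(\Omega)$, then
$$\|v-c\|_{H^1}\le C\|\nabla v\|_2.\tag{5}$$

**Lemma 2.** *There is a unique solution. It satisfies*
$$\|\chi(t)\|_{H^1}+\|\lambda'(\chi(t))\|_6+J(\vartheta(t))\le C,\qquad\|\vartheta(t)\|_{3/2}\le C(1+t)^{1/2}.\tag{6}$$

*Proof.* **Uniqueness.** We follow [1], where the key estimate is credited to Kenmochi. Let $\vartheta,u,\chi$ denote differences of two solutions, and put $U=\int_0^tu$. Then
$$\vartheta+\lambda(\chi_1)-\lambda(\chi_2)+BU=0.$$
Test this with $u$, and test the difference of the phase equations with $\chi$. We have $(\vartheta,u)\ge0$, and Taylor's formula gives
$$\big(\lambda'(\chi_1)u_1-\lambda'(\chi_2)u_2\big)\chi-\big(\lambda(\chi_1)-\lambda(\chi_2)\big)u\le\tfrac\Lambda2(|u_1|+|u_2|)\chi^2.$$
Since $\int|u_i|\chi^2\le C\|u_i\|_4\|\chi\|_{H^1}\|\chi\|_2$, we obtain
$$\frac d{dt}\big([U]^2+\|\chi\|_2^2\big)\le C\big(1+\|u_1\|_4^2+\|u_2\|_4^2\big)\|\chi\|_2^2.$$
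Hence $\chi=0$ and $BU=0$, so $\vartheta=0$. Then $u=0$: in cases (D) and (R) because $B$ is injective, and in case (N) because $u_i=j'(\vartheta_i)$. The phase equation determines $\xi$.

**Approximation.** By uniqueness, it suffices to work on a fixed interval $(0,T)$. Put
$$j_\varepsilon(r)=\min_s\Big\{j(s)+\frac{(r-s)^2}{2\varepsilon}\Big\}+\frac\varepsilon2r^2.$$
Then $j_\varepsilon'$ is increasing and bi-Lipschitz, with $j_\varepsilon'(0)=0$. Also $0\le j_\varepsilon\le j+\varepsilon r^2/2$, and $j_\varepsilon\to j$ pointwise.

In case (R), use the boundary data
$$\vartheta_\Gamma^\varepsilon=\vartheta_\Gamma+\varepsilon u_\Gamma,\qquad u_\Gamma^\varepsilon=j_\varepsilon'(\vartheta_\Gamma^\varepsilon)=u_\Gamma+\varepsilon\vartheta_\Gamma^\varepsilon,$$
extended by zero after $T$. In case (N), use the Robin condition with coefficient $\varepsilon$ and zero boundary data.

By [1, Theorem 2.2], the Dirichlet and Robin problems have a solution under (A1), (A2), (A4) and (a). This gives a solution $(\vartheta_\varepsilon,u_\varepsilon,\chi_\varepsilon,\xi_\varepsilon)$ for $j_\varepsilon$. Below, $\varepsilon$ is small depending on $T$. Constants $C$ are independent of $T$ and $\varepsilon$, and constants $C_T$ are independent of $\varepsilon$.

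**Energy bounds.** By (3),
$$\sup_{t\le T}\Big(\|\chi_\varepsilon\|_{H^1}^2+\int_\Omega j_\varepsilon(\vartheta_\varepsilon)\Big)+\int_0^T\big(\|\partial_t\chi_\varepsilon\|_2^2+[u_\varepsilon]^2\big)\le C.$$
In cases (D) and (R), this bounds $u_\varepsilon$ in $L^2(0,T;\mathcal V)$.

In case (N), any median $\theta$ of $\vartheta_\varepsilon(t)$ satisfies $j_\varepsilon(\theta)\le2C/|\Omega|$. By (A5), $j\to\infty$ at both ends of its domain. So we can fix $r_-<0<r_+$ in $\operatorname{dom}j$ with $j(r_\pm)>2C/|\Omega|$. For small $\varepsilon$ we get $\theta\in[r_-,r_+]$, and therefore the median $j_\varepsilon'(\theta)$ of $u_\varepsilon(t)$ is bounded. By (5), $\|u_\varepsilon\|_{L^2(0,T;\mathcal V)}\le C_T$.

In all cases, (4) and the equations now bound $\chi_\varepsilon$ in $L^2(0,T;Z)$, $\xi_\varepsilon$ in $L^2(0,T;H)$, and $\partial_t\vartheta_\varepsilon$ in $L^2(0,T;\mathcal V^*)$.

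**Temperature bounds.** Put $F_\varepsilon=f-\lambda'(\chi_\varepsilon)\partial_t\chi_\varepsilon$. Since $H^1\subset L^6$ and $Z\subset L^\infty$,
$$\|F_\varepsilon\|_{L^1(0,T;L^{3/2})}\le CT^{1/2},\qquad\|F_\varepsilon\|_{L^1(0,T;H)}\le C_T.$$
For $p\in\{3/2,2\}$, test the heat equation with $\phi(\vartheta_\varepsilon)$, where $\phi(r)=\min\{n|r|,|r|^{p-1}\}\operatorname{sign}r$. Lemma 1 handles the time derivative, and the gradient term is nonnegative.

In case (N), the boundary term is nonnegative. In case (R), monotonicity gives
$$(u_\varepsilon-u_\Gamma^\varepsilon)\phi(\vartheta_\varepsilon)\ge(u_\varepsilon-u_\Gamma^\varepsilon)\phi(\vartheta_\Gamma^\varepsilon)\ge-|u_\varepsilon-u_\Gamma^\varepsilon|(1+|\vartheta_\Gamma^\varepsilon|).$$
The integral of the last expression over $\Gamma\times(0,T)$ is at least $-C(1+T)^{1/2}$.

Let $n\to\infty$ and write $M_p=\sup_{t\le T}\|\vartheta_\varepsilon(t)\|_p$. We obtain
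$$\tfrac1pM_p^p\le C(1+T)^{1/2}+M_p^{p-1}\|F_\varepsilon\|_{L^1(0,T;L^p)}.$$
Thus $M_{3/2}\le C(1+T)^{1/2}$ and $M_2\le C_T$.

**The limit.** Along a subsequence, all four functions converge weakly (or weakly star) in the spaces defining a solution. By Ascoli's theorem, $\vartheta_\varepsilon\to\vartheta$ in $C([0,T];\mathcal V^*)$ and $\chi_\varepsilon\to\chi$ in $C([0,T];L^4)$. This suffices to pass to the limit in both equations and in $\xi_\varepsilon\in\partial W(\chi_\varepsilon)$. It also gives $\iint u_\varepsilon\vartheta_\varepsilon\to\iint u\vartheta$.

The function $\tilde u_\varepsilon=u_\varepsilon-\varepsilon\vartheta_\varepsilon$ belongs to $\partial j(\vartheta_\varepsilon-\varepsilon\tilde u_\varepsilon)$. Maximal monotonicity [16, Proposition 2.5] therefore yields $u\in\partial j(\vartheta)$. The bounds (6) follow from weak lower semicontinuity and (3). ∎

## 4. The two main lemmas

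### An inequality for every convex integrand

**Lemma 3.** *Let $j$ satisfy (A3). There are a constant $C$ and a nondecreasing function $h:[0,\infty)\to[0,\infty)$ with the following properties.*

*(i) If $\vartheta\in L^{3/2}(\Omega)$, $u\in L^6(\Omega)$ and $u\in\partial j(\vartheta)$ a.e., then*
$$J(\vartheta)\le h(\|u\|_2)+C\|\vartheta\|_{3/2}\|u\|_6^2.$$

*(ii) If $s_k>0$ and $s_{k+1}\le s_k/\sqrt2$ for all $k\ge0$, then*
$$\sum_{k}\frac{h(s_k)}{s_k}\le14\,|\Omega|^{1/2}.$$

*Proof.* Write $D(r)=\operatorname{dist}(r,K)$. Let $S$ be the set of interior points of $\operatorname{dom}j$ at which $j$ is differentiable and $0<D<1$. Since $K$ is an interval, $|S|\le2$. Also $j'\ne0$ on $S$. Define
$$h(s)=\int_S\min\Big\{|\Omega|\,|j'(r)|,\ \frac{s^2}{|j'(r)|}\Big\}\,dr.$$
This function is nondecreasing, and $h(s)\le2|\Omega|^{1/2}s$.

(i) Let $v\in\partial j(\theta)$, and suppose first that $0<D(\theta)\le1$. Consider the segment joining $\theta$ to the nearest point of $K$. On it, $j$ is finite, convex and lower semicontinuous, hence absolutely continuous. Almost every point $r$ of the segment lies in $S$ and satisfies $|j'(r)|\le|v|$. Thus
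$$j(\theta)\le\int_S|j'(r)|\,\mathbf 1_{\{|j'(r)|\le|v|\}}\,dr.$$
This is trivially true when $D(\theta)=0$. Fubini's theorem and Chebyshev's inequality give
$$\int_{\{D(\vartheta)\le1\}}j(\vartheta)\le\int_S|j'(r)|\;\big|\{x:|u(x)|\ge|j'(r)|\}\big|\,dr\le h(\|u\|_2).$$

There are at most two points with $D=1$. Choose $p_0>0$ such that $j\ge p_0$ at these points. If $D(\theta)>1$, convexity gives $|v|\ge j(\theta)/D(\theta)\ge p_0$. Hence $j(\theta)\le v\theta\le v^2|\theta|/p_0$. By Hölder's inequality,
$$\int_{\{D(\vartheta)>1\}}j(\vartheta)\le p_0^{-1}\|\vartheta\|_{3/2}\|u\|_6^2.\tag{7}$$

(ii) With $\tau(r)=|\Omega|^{1/2}|j'(r)|$, we have
$$\sum_k\frac{h(s_k)}{s_k}=|\Omega|^{1/2}\int_S\sum_k\min\Big\{\frac{\tau(r)}{s_k},\frac{s_k}{\tau(r)}\Big\}\,dr.$$
Split the inner sum according to whether $s_k\ge\tau(r)$ or $s_k<\tau(r)$. Each part is at most $\sum_{n\ge0}2^{-n/2}<7/2$. Since $|S|\le2$, the claim follows. ∎

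### A criterion for finite length

Fix the solution, and put
$$a(t)^2=\|\chi_t\|_2^2+\tfrac12[u]^2,\qquad\tilde G(t)=G(t)+e^{-t}.$$
By (3), $(\mathcal E+\frac12\tilde G)'\le-a^2-\frac12e^{-t}$. Since $\mathcal E\ge0$, the limit $\mathcal E_\infty=\lim_{t\to\infty}\mathcal E(t)$ exists. The function
$$\Phi=\mathcal E-\mathcal E_\infty+\tfrac12\tilde G$$
is positive, decreases to $0$, and satisfies $\int_t^\infty a^2\le\Phi(t)$. The exponential serves only to make $\Phi$ strictly positive.

For $k\ge0$ define
$$a_k=\big(2^{-k}\Phi(2^k)\big)^{1/2},\qquad x_k=2^ka_k,\qquad y_k=\big(2^k\tilde G(2^k)\big)^{1/2}.$$
Then
$$a_{k+1}\le a_k/\sqrt2,\qquad2^{k/2}a_k\to0.\tag{8}$$
Since $G$ is monotone, (Dini) is equivalent to $\sum y_k<\infty$.

By (1), (6) and $L^{3/2}\subset\mathcal V^*$, we have $\|\vartheta_t\|_{\mathcal V^*}\le C(a+\|g\|_*)$. The Cauchy–Schwarz inequality therefore gives
$$\int_{2^k}^{2^{k+1}}\big(\|\chi_t\|_2+[u]+\|\vartheta_t\|_{\mathcal V^*}\big)\,dt\le C(x_k+y_k).\tag{9}$$

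The mean of $a^2$ over $(2^k,2^{k+1})$ is at most $a_k^2$. So we can choose $t_k$ in this interval, outside the null set where (1) or the spatial regularity of the solution fails, such that
$$a(t_k)\le a_k,\qquad\|\vartheta(t_k)\|_{3/2}\le C2^{k/2}.\tag{10}$$
The second bound comes from (6). Write $v_k=\chi(t_k)\in Z$ and $\xi_k=\xi(t_k)\in H$.

**Lemma 4.** *Suppose that $\omega_k\ge0$ and, for all large $k$,*
$$\mathcal E(t_k)-\mathcal E_\infty\le a_k\omega_k+C2^{k/2}a_k^2.\tag{11}$$
*Then for every $\varepsilon>0$ and all sufficiently large $k$,*
$$x_{k+1}\le\varepsilon x_k+\frac2\varepsilon\,\omega_k+y_k.\tag{12}$$
*In particular, if $\sum\omega_k<\infty$ and (Dini) holds, then (2) holds.*

*Proof.* By monotonicity,
$$\Phi(2^{k+1})\le\Phi(t_k)\le\mathcal E(t_k)-\mathcal E_\infty+\tfrac12\tilde G(2^k).$$
Multiply by $2^{k+1}$ and use (11):
$$x_{k+1}^2\le2x_k\omega_k+2C2^{-k/2}x_k^2+y_k^2.$$
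We have $2x_k\omega_k\le\frac12\varepsilon^2x_k^2+2\varepsilon^{-2}\omega_k^2$, and $2C2^{-k/2}\le\frac12\varepsilon^2$ for large $k$. Taking square roots gives (12).

For the last assertion, take $\varepsilon=\frac12$ and sum (12) over $k_0\le k\le n$. This bounds the partial sums of $x_k$. Now (2) follows from (9). ∎

## 5. Tools for the phase equation

We use the Łojasiewicz–Simon inequality in the following form (Simon [17]; see [18, Theorem 2]).

> Let $X\subset Y$ be Hilbert spaces, with dense continuous embedding. Let $\mathcal F$ be analytic near $z\in X$, with $\mathcal F'(x)w=(\mathcal M(x),w)_Y$ for an analytic $Y$-valued map $\mathcal M$. Suppose that $\mathcal M(z)=0$ and that $\mathcal M'(z):X\to Y$ is Fredholm of index zero. Then, for some $\zeta\in(0,\frac12]$,
> $$|\mathcal F(x)-\mathcal F(z)|^{1-\zeta}\le C\|\mathcal M(x)\|_Y\quad\text{for all }x\text{ near }z\text{ in }X.$$

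Suppose that $(z_k)$ is relatively compact in $X$, that each of its limit points satisfies these hypotheses, and that $\mathcal F(z_k)\to\ell$. The set of limit points is compact, and $\mathcal F=\ell$ on it. Cover it by finitely many of the neighbourhoods above. This gives $\gamma>0$ such that
$$|\mathcal F(z_k)-\ell|\le C\|\mathcal M(z_k)\|_Y^{1+\gamma}\quad\text{for all large }k.\tag{13}$$

**Lemma 5.** *Let $(c_k)$ be a bounded real sequence, with $c_k=0$ in cases (D) and (R). Suppose that $Av_k+\xi_k-c_k\lambda'(v_k)\to0$ in $H$. Then $(v_k,c_k)$ is relatively compact in $Z\times\mathbb R$. Every limit point $(v,c)$ satisfies $Av+W'(v)=c\lambda'(v)$. The set $v(\overline\Omega)$ is a compact subset of $I$, and of $I_0$ in cases (D) and (R).*

*Proof.* By (4) and (6), $v_k$ is bounded in $Z$ and $\xi_k$ is bounded in $H$. Every subsequence thus has a further subsequence along which $c_k\to c$, $v_k\to v$ uniformly and weakly in $Z$, and $\xi_k\rightharpoonup\xi_*$ in $H$. Then $\xi_*\in\partial W(v)$ and $Av+\xi_*=c\lambda'(v)$.

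In cases (D) and (R), (A2) and the continuity of $W'$ give $\beta\in I_0$ such that $\xi_*>0$ wherever $v>\beta$. Testing with $(v-\beta)^+$ shows that $v\le\beta$.

In case (N), if $\sup I<\infty$, use (A5) to choose $\beta\in I$ with $W'>1+\|c\lambda'(v)\|_\infty$ on $(\beta,\sup I)$. The same test gives $v\le\beta$. If $\sup I=\infty$, boundedness of $v$ suffices.

The lower bounds are symmetric. So, for large $k$ in the subsequence, $v_k$ takes values in a fixed compact subset of $I$. Hence $\xi_k=W'(v_k)\to W'(v)$ uniformly, and therefore $Av_k\to Av$ in $H$. ∎

**Lemma 6.** *Let $c\in\mathbb R$. Let $\chi_\infty\in Z$ take values in a compact subset of $I$ and solve $A\chi_\infty+W'(\chi_\infty)=c\lambda'(\chi_\infty)$. Suppose that*
$$\rho(t):=\|\chi(t)-\chi_\infty\|_2+\|u-c\|_{L^2(t,t+1;L^6)}\to0.$$
*Then $\|\chi(t+1)-\chi_\infty\|_{H^1\cap L^\infty}\le C\rho(t)$ for all large $t$.*

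*Proof.* The function $w=\chi-\chi_\infty$ solves $w_t+Aw+N=b$, where
$$b=\lambda'(\chi)(u-c),\qquad N=\xi-W'(\chi_\infty)-c\big(\lambda'(\chi)-\lambda'(\chi_\infty)\big).$$
We have $Nw\ge-\kappa'w^2$, with $\kappa'=\kappa+|c|\Lambda$.

On $(t,t+1)$, let $z\ge0$ solve $z_t+Az=\kappa'z+|b|$ with $z(t)=|w(t)|$. Test the equations for $\pm w-z$ with $(\pm w-z)^+$ and apply Gronwall's lemma. This gives $|w|\le z$.

The Neumann heat semigroup satisfies
$$\|e^{-sA}\|_{L^p\to L^r}\le Cs^{-\frac32(1/p-1/r)}\qquad(0<s\le1,\ p\le r).$$
For $(p,r)=(3,12)$ and $(p,r)=(4,\infty)$, the right side is $Cs^{-3/8}$, which is square integrable. For both pairs, Duhamel's formula for $z$ yields
$$\|w(t+1)\|_r\le C\big(\|w(t)\|_2+\|b\|_{L^2(t,t+1;L^p)}\big).$$
By (6), $\|b\|_3\le C\|u-c\|_6$. The first pair thus shows that $\chi$ is eventually bounded in $L^{12}$. Then $\|b\|_4\le C\|u-c\|_6$, and the second pair gives the $L^\infty$ estimate.

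Consequently $\chi$ eventually stays in a compact subset of $I$, so $|N|\le C|w|\le Cz$. Hence $\|b-N\|_{L^2(t,t+1;H)}\le C\rho(t)$. The usual smoothing estimate for $w_t+Aw=b-N$ gives the $H^1$ bound. ∎

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** In cases (D) and (R), $[\,\cdot\,]$ controls the $H^1$ norm. By (10), there is $C_1>0$ with
$$\|u(t_k)\|_2+\|u(t_k)\|_6\le C_1a_k.$$
Lemma 3(i) and (10) give
$$J(\vartheta(t_k))\le h(C_1a_k)+C2^{k/2}a_k^2.\tag{14}$$
The right side tends to $0$, so $E(v_k)\to\mathcal E_\infty$. The phase equation and (6) give $\|Av_k+\xi_k\|_2\le Ca_k$.

By Lemma 5, $(v_k)$ is relatively compact in $Z$. Its limit points are equilibria with values in compact subsets of $I_0$. Since $Z\subset C(\overline\Omega)$, the functional $E$ and the map $\mathcal M(v)=Av+W'(v)\in H$ are analytic near each limit point. The derivative $A+W''(v)$ is a compact perturbation of the isomorphism $A+1:Z\to H$. Thus (13) gives
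$$|E(v_k)-\mathcal E_\infty|\le Ca_k^{1+\gamma}.$$
Together with (14), this is (11) with
$$\omega_k=Ca_k^\gamma+\frac{h(C_1a_k)}{a_k}.$$
By (8) and Lemma 3(ii), $\sum\omega_k<\infty$. Lemma 4 now proves (2).

It follows that $\chi(t)\to\chi_\infty$ in $H$ and $\vartheta(t)\to\vartheta_\infty$ in $\mathcal V^*$. By Lemma 5, $v_k\to\chi_\infty$ in $Z$ and $\chi_\infty$ is an equilibrium. In particular, $E(\chi_\infty)=\mathcal E_\infty$. Since
$$\|u\|_{L^2(t,t+1;L^6)}\le C\Phi(t)^{1/2},\tag{15}$$
Lemma 6 with $c=0$ gives convergence in $H^1\cap L^\infty$. Hence $E(\chi(t))\to\mathcal E_\infty$, and so $J(\vartheta(t))\to0$.

By convexity, for every $\varepsilon>0$ there is $C_\varepsilon$ such that
$$\operatorname{dist}(r,K)\le\varepsilon+C_\varepsilon j(r)\qquad(r\in\mathbb R).\tag{16}$$
Therefore $\operatorname{dist}(\vartheta(t),K)\to0$ in $L^1$.

If $K$ is bounded, the pointwise projections of $\vartheta(t)$ onto $K$ have a weak-star limit point in $L^\infty$, with values in $K$. Testing against smooth functions in $\mathcal V$ identifies this limit point with $\vartheta_\infty$. ∎

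**Proof of Theorem 2.** If $v\in\partial j(\theta)$ and $\operatorname{dist}(\theta,K)\le1$, then
$$j(\theta)\le|v|\operatorname{dist}(\theta,K)\le C|v|\,j(\theta)^{1/q}.$$
So $j(\theta)\le C|v|^{q/(q-1)}$. Since $q/(q-1)\le2$, this and (7) give
$$J(\vartheta(t_k))\le Ca_k^{q/(q-1)}+C2^{k/2}a_k^2.$$
As $v_k\to\chi_\infty$ in $Z$, we also have $|E(v_k)-\mathcal E_\infty|\le Ca_k^{1/(1-\zeta)}$ for large $k$. Thus (11) holds with
$$\omega_k=Ca_k^\gamma=C2^{-k\gamma}x_k^\gamma,\qquad\gamma=\min\Big\{\frac\zeta{1-\zeta},\frac1{q-1}\Big\}\le1.$$
Note that $\nu=\min\{\gamma/(1-\gamma),\delta/2\}$ and $y_k\le C2^{-k\delta/2}$.

Take $\varepsilon=2^{-\nu-2}$ in (12). If $\gamma<1$, Young's inequality gives
$$\tfrac2\varepsilon\,\omega_k\le\varepsilon x_k+C2^{-k\gamma/(1-\gamma)}.$$
If $\gamma=1$, then $\frac2\varepsilon\omega_k\le\varepsilon x_k$ for large $k$. In both cases, for large $k$,
$$x_{k+1}\le2^{-\nu-1}x_k+C2^{-k\nu}.$$
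Hence $x_k\le C2^{-k\nu}$. Summing (9) gives
$$\|\chi(t)-\chi_\infty\|_2+\|\vartheta(t)-\vartheta_\infty\|_{\mathcal V^*}=O(t^{-\nu}).$$
Also $\Phi(t)^{1/2}=O(t^{-\nu-1/2})$. By (15) and Lemma 6, the same rate holds for $\chi$ in $H^1\cap L^\infty$. ∎

## 7. Proof of Theorem 3

Testing the heat equation with $1$ shows that $m=\int_\Omega(\vartheta+\lambda(\chi))$ is conserved. By (6), every median $\theta$ of $\vartheta(t)$ satisfies $j(\theta)\le C$. So all medians lie in a fixed compact interval $Q\subset\operatorname{dom}j$.

Let $\theta_k$ be a median of $\vartheta(t_k)$. Then $c_k=j'(\theta_k)$ is a median of $u(t_k)$, and (5) and (10) give
$$\|u(t_k)-c_k\|_6\le Ca_k.\tag{17}$$

**Step 1: the temperature is nearly constant at $t_k$.** For $\theta\in Q$ and $r\in\operatorname{dom}j$, put $s=|r-\theta|$ and $p=|j'(r)-j'(\theta)|$. Since $j''$ has a positive lower bound near $Q$ and $j'$ is monotone, $p\ge c\min\{s,1\}$. Treating $s\le1$ and $s>1$ separately, we find
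$$s\le C(p+sp^2),$$
$$0\le j(r)-j(\theta)-j'(\theta)(r-\theta)\le sp\le C(1+s)p^2.$$
Take $r=\vartheta(t_k,x)$ and $\theta=\theta_k$, and integrate over $\Omega$. Hölder's inequality, (8), (10) and (17) give
$$\|\vartheta(t_k)-\theta_k\|_1\le Ca_k+C2^{k/2}a_k^2\le Ca_k,\tag{18}$$
$$0\le R_k:=\int_\Omega\big(j(\vartheta(t_k))-j(\theta_k)-c_k(\vartheta(t_k)-\theta_k)\big)\le C2^{k/2}a_k^2.\tag{19}$$

**Step 2: a reduced functional.** For $(v,\theta)\in Z\times\operatorname{dom}j$, put
$$L(v,\theta)=m-\int_\Omega\lambda(v)-|\Omega|\theta,\qquad\mathcal F(v,\theta)=E(v)+|\Omega|j(\theta)+j'(\theta)L(v,\theta).$$
Consider the open set where $v(\overline\Omega)\subset I$. There $\mathcal F$ is analytic, and its gradient with respect to $H\times\mathbb R$ is the analytic map
$$\mathcal M(v,\theta)=\big(Av+W'(v)-j'(\theta)\lambda'(v),\ \ j''(\theta)L(v,\theta)\big).$$
The derivative of $\mathcal M$ is a compact perturbation of the isomorphism $(A+1)\oplus1:Z\times\mathbb R\to H\times\mathbb R$.

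By conservation of $m$, we have $L(v_k,\theta_k)=\int_\Omega(\vartheta(t_k)-\theta_k)$. Therefore
$$\mathcal E(t_k)=\mathcal F(v_k,\theta_k)+R_k,\qquad|L(v_k,\theta_k)|\le Ca_k,\tag{20}$$
where the bound comes from (18). The phase equation and (17) also give
$$\|Av_k+\xi_k-c_k\lambda'(v_k)\|_2\le Ca_k.$$

By Lemma 5, $(v_k,\theta_k)$ is relatively compact in $Z\times\mathbb R$. Its limit points are critical points of $\mathcal F$ in the open set above. For large $k$ we have $\|\mathcal M(v_k,\theta_k)\|\le Ca_k$. By (19) and (20), $\mathcal F(v_k,\theta_k)\to\mathcal E_\infty$.

Now (13), (19) and (20) give (11) with $\omega_k=Ca_k^\gamma$. This sequence is summable, so Lemma 4 proves (2).

**Step 3: the limit.** By (2), $\chi(t)\to\chi_\infty$ in $H$, and $\vartheta(t)$ converges in $\mathcal V^*$. Define the constant $\vartheta_\infty$ by $L(\chi_\infty,\vartheta_\infty)=0$. Step 2 shows that $(v_k,\theta_k)\to(\chi_\infty,\vartheta_\infty)$ in $Z\times\mathbb R$. It also shows that the stationary equations hold and that
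$$\mathcal E_\infty=E(\chi_\infty)+|\Omega|j(\vartheta_\infty).$$

Lower semicontinuity of $E$ gives $\limsup_{t\to\infty}J(\vartheta(t))\le|\Omega|j(\vartheta_\infty)$. Conservation of $m$ gives $\int_\Omega\vartheta(t)\to|\Omega|\vartheta_\infty$. Hence
$$\int_\Omega\big(j(\vartheta(t))-j(\vartheta_\infty)-j'(\vartheta_\infty)(\vartheta(t)-\vartheta_\infty)\big)\to0.$$
The integrand is a nonnegative convex function of $\vartheta$ that vanishes only at $\vartheta_\infty$. As in (16), it follows that $\vartheta(t)\to\vartheta_\infty$ in $L^1$.

The medians of $\vartheta(t)$ therefore converge to $\vartheta_\infty$. By (5) and $\int_0^\infty[u]^2<\infty$, we get $\|u-j'(\vartheta_\infty)\|_{L^2(t,t+1;L^6)}\to0$. Lemma 6 completes the proof. ∎

## 8. Proof of Theorem 4

**A closed curve of equilibria.** Let $\psi$ minimize $E$ among the $H^1$ functions on the disc that are odd in $x_1$. Since
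$$E(sx_1)-E(0)=-\tfrac\pi2s^2+O(s^4),$$
we have $\psi\ne0$. The Euler–Lagrange equation holds against odd test functions by minimality, and against even ones by parity. So $\psi$ is an equilibrium, smooth on $\overline\Omega$. Being odd and nonzero, it is not radial. In polar coordinates, the rotations $\psi_\alpha(r,\varphi)=\psi(r,\varphi+\alpha)$ thus form a nontrivial closed curve of equilibria.

**Solutions moving along the curve.** For a smooth function $\alpha(t)$, set
$$\chi(t)=\psi_{\alpha(t)},\qquad\vartheta=u=\chi_t=\alpha'\,\partial_\varphi\psi_\alpha,\qquad f=u_t+u-\Delta u,\qquad u_\Gamma=\vartheta_\Gamma=u|_\Gamma.$$
Then $\partial_nu=0$ and $\int_\Omega u=\int_\Omega f=0$. These functions solve (1) in both cases (R) and (N), and
$$\|f\|_2+\|u_\Gamma\|_{L^2(\Gamma)}+\|g\|_*\le C\big(|\alpha'|+|\alpha'|^2+|\alpha''|\big).\tag{21}$$

**Nonconvergence.** Put $e_k=\Theta(2^{k+1})-\Theta(2^{k+2})$. Fix $\beta\in C_c^\infty(1,2)$ with $\beta\ge0$ and $\int\beta=1$. For $0<\varepsilon\le1$, define $\alpha(0)=0$ and
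$$\alpha'(t)=\varepsilon\sum_{k\ge0}(2^{-k}e_k)^{1/2}\beta(2^{-k}t).$$
The square of the right side of (21) has integral at most $C\varepsilon^2e_k$ over $[2^k,2^{k+1}]$. Since $\sum e_k<\infty$, the data are admissible. If $\varepsilon$ is small, then for $t\in[2^k,2^{k+1}]$,
$$G(t)\le C\varepsilon^2\sum_{l\ge k}e_l=C\varepsilon^2\Theta(2^{k+1})\le\Theta(t).$$
The bound $G\le\Theta$ also holds on $[0,1]$, where $g=0$.

On the other hand, the hypothesis on $\Theta$ gives
$$\infty=\sum_k\big(2^k\Theta(2^{k+1})\big)^{1/2}\le\sum_k2^{k/2}\sum_{l\ge k}e_l^{1/2}\le4\sum_l(2^le_l)^{1/2}=\frac4\varepsilon\lim_{t\to\infty}\alpha(t).$$
So $\alpha(t)\to\infty$, and the $\omega$-limit set of $\chi$ is the whole curve $\{\psi_\alpha\}$.

**The three exponents.**

- *The entry $\delta/2$.* Take $\alpha(t)=(1+t)^{-\delta/2}$ above. Then $G(t)=O(t^{-1-\delta})$ by (21), while $\|\chi(t)-\psi\|_2\sim\|\partial_\varphi\psi\|_2\,t^{-\delta/2}$.
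- *The entry $\zeta/(1-2\zeta)$.* Take $\lambda=0$, $g=0$ and $W=r^{2n}$ with $n\ge2$. Then
$$E(v)\le(Av+W'(v),v)\le C\|Av+W'(v)\|_2\,E(v)^{1/(2n)},$$
so $\zeta=1/(2n)$ is a Łojasiewicz exponent at $0$. Nonzero spatially constant solutions $\chi$ decay exactly like $t^{-1/(2n-2)}=t^{-\zeta/(1-2\zeta)}$.
- *The entry $1/(q-2)$.* Take $\lambda=0$, $g=0$ and $j=|r|^q/q$ with $q>2$, in case (D). The heat equation is then the porous medium equation. It has a nonzero separable solution $(1+t)^{-1/(q-2)}\phi(x)$; see [19]. ∎
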